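\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Complete Equations and Degree Bounds for Matroid Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

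\begin{document}

\begin{abstract}
The matroid variety of a matroid $M$ is the closure in $\Gr(r,n)$ of the set of its realizations. Its ideal $I_M$ contains the brackets of the non-bases, and often more. Sidman, Traves, and Wheeler constructed some of the additional equations geometrically and asked for a bound on the degrees that are needed. We find all the equations when $M$ is paving and no element lies on three dependent hyperplanes: $I_M$ is generated by brackets and explicit determinants of degree at most $n/(r-1)$, and the variety has rational singularities. This leads to a classification of the simple matroids of rank three whose ideal is generated by brackets. For arbitrary matroids with $3\le r\le n-3$ we show that the largest degree of a minimal generator is $2^{2^{\Theta(r(n-r))}}$. In the plane the transition is abrupt. With at most two lines through each point the degrees are linear in $n$, and with three they can be doubly exponential.
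\end{abstract}

\maketitle

\section{Introduction}

A point of the Grassmannian $\Gr(r,n)$ is the row span of a complex $r\times n$ matrix, and the columns of this matrix define a matroid of rank $r$ on $\{1,\dots,n\}$. The points with a given matroid $M$ make up a stratum $\Gamma_M$ in the stratification of Gel'fand, Goresky, MacPherson, and Serganova \cite{ggms}. The subject of this paper is the ideal $I_M$ of the \emph{matroid variety} $\V_M=\overline{\Gamma_M}$. It contains the ideal
\[
N_M=\langle\,[\lambda]\mid |\lambda|=r,\ \lambda\text{ is not a basis of }M\,\rangle
\]
generated by the Pl\"ucker coordinates, or brackets, of the non-bases. It is the radical of the saturation $N_M:J_M^\infty$, where $J_M$ is generated by the product of the other brackets.

For positroids, Knutson, Lam, and Speyer \cite{kls} proved that $I_M=N_M$ and that $\V_M$ has rational singularities. In general $I_M$ is larger than $N_M$ \cite{sturmfels,ford}, and the singularities are arbitrary \cite{mnev}. Sidman, Traves, and Wheeler \cite{stw} call the elements of $I_M\setminus N_M$ \emph{nontrivial}, and they derive families of them from incidence theorems. They also pose two problems \cite[\S2.1]{stw}: to decide when the saturation is radical, and to bound the degrees of its generators in terms of $M$.

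Generators are known for some small configurations with nontrivial equations, among them three concurrent lines \cite{ford,stw} and, in the space of matrices, the quadrilateral set and the $3\times4$ grid \cite{ps,cmm}. The closest general result is due to Liwski and Mohammadi \cite{lm}. It concerns \emph{tame} matroids, the paving matroids in which each element lies on at most two dependent hyperplanes, and it determines their ideals up to radical. For the same matroids, Liwski \cite{liwski} found the irreducible components of the set of matrices on which the non-basis brackets vanish.

Our first main result determines the ideal itself. Theorem \ref{thm:tame} shows that if $M$ is tame, then $N_M$ is radical, $I_M$ is generated by $N_M$ and explicit determinants of degree at most $n/(r-1)$, and the coordinate ring of $\V_M$ is normal and Cohen--Macaulay with rational singularities. The determinants are introduced in Section \ref{sec:trees}, and the proof occupies Section \ref{sec:graphs}. Its local input comes from Conca, De Negri, and Gorla \cite{cdg1,cdg2} and from Brion \cite{brion}. The global step, in the spirit of Kempf's geometric technique \cite{weyman}, is a vanishing theorem that we prove by contracting edges of a graph. As a consequence, Theorem \ref{thm:plane} decides which plane configurations have nontrivial equations. A simple matroid of rank three has $I_M=N_M$ if and only if no point is on three lines, and any $b\ge2$ lines that fail to cover the points meet in at most $2b-3$ of the points.

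Our second main result, in Section \ref{sec:degree}, solves the degree problem up to a constant factor in the top exponent. By Theorems \ref{thm:upper} and \ref{thm:lower}, for $3\le r\le n-3$ the largest degree needed to generate $I_M$, or to generate $N_M:J_M^\infty$, is
\[
2^{2^{\Theta(r(n-r))}}.
\]
The lower bound is attained by matroids whose strata are smooth and irreducible. To cut out $\V_M$ as a set in a fixed rank $r\ge3$, the degree needed is $2^{\Theta(n)}$. Theorem \ref{thm:three} then shows that in rank three both lower bounds for $I_M$ hold with at most three lines through each point. So the hypothesis of Theorem \ref{thm:tame} cannot be relaxed by even one line.

\section{Matroid varieties and tree polynomials}\label{sec:trees}

In \S\ref{sec:vars} we fix notation and encode a tame matroid by a graph. In \S\ref{sec:poly} we attach polynomials to the graph.

\subsection{Matroid varieties}\label{sec:vars}

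Throughout, $r\ge3$, $V=\C^r$, and all matroids are realizable over $\C$. Let $S$ be the ring of polynomial functions of vectors $p_1,\dots,p_n\in V$. By the First Fundamental Theorem of Invariant Theory, $R=S^{\SL(V)}$ is generated by the brackets and is the homogeneous coordinate ring of $\Gr(r,n)$. We give brackets degree one, so an element of degree $d$ in $R$ has degree $rd$ in $S$. If $X_M\subset V^n$ is the closure of the set of realizations of $M$, then $I_M=I(X_M)\cap R$. Since $\SL(V)$ is linearly reductive, taking invariants preserves surjections, and $\mathfrak bS\cap R=\mathfrak b$ for every ideal $\mathfrak b$ of $R$.

A matroid of rank $r$ is \emph{paving} if all sets of $r-1$ elements are independent. Its non-bases are then the $r$-subsets of its \emph{dependent hyperplanes}, the flats of rank $r-1$ with at least $r$ elements. In rank three, paving means simple, and dependent hyperplanes are called \emph{lines}.

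By a \emph{graph} $G$ we mean a finite set $\HH$ of vertices, a finite set $E$ of elements, and for each $e\in E$ a set of at most two vertices, its \emph{ends}. An element with two ends is an \emph{edge}, and parallel edges are allowed. Write $E_v$ for the set of elements having $v$ as an end, and $E(B)$ for the set of edges with both ends in $B\subseteq\HH$.

A \emph{picture} of $G$ consists of hyperplanes $H_v\subset V$ for $v\in\HH$ and vectors $p_e\in V$ for $e\in E$, with $p_e\in H_v$ whenever $e\in E_v$. It is \emph{proper} if $H_u\ne H_v$ for every edge $uv$. The proper pictures form a vector bundle over an open subset of a product of projective spaces. Hence the closure $X_G$ of their image in $V^E$ is irreducible. When working with $G$ we take $S=\C[V^E]$, and we let $C_G\subset S$ be the ideal generated by the brackets $[\lambda]$ with $\lambda\subseteq E_v$ for some $v$.

The graph of a tame matroid has the dependent hyperplanes as its vertices. The ends of an element are the dependent hyperplanes that contain it.

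\begin{lem}\label{lem:graph}
If $G$ is the graph of a tame matroid $M$, then $C_G=N_MS$ and $X_G=X_M$.
\end{lem}

\begin{proof}
The first equality is the description of the non-bases above. Every realization of $M$ comes from a proper picture, and the non-basis brackets vanish on all pictures. So the proper pictures that realize $M$ form a nonempty open subset of an irreducible variety.
\end{proof}

\subsection{Tree polynomials}\label{sec:poly}

Let $B$ be a set of $b\ge2$ vertices, and let $F\subseteq E(B)$ have $(r-1)(b-1)$ elements. Fix $v_0\in B$ and an auxiliary vector $q\in V$. Consider the linear system
\begin{equation}\label{eq:system}
\eta_v(q)=0\quad(v\in B\setminus v_0),\qquad (\eta_u-\eta_v)(p_e)=0\quad(e=uv\in F)
\end{equation}
in unknown covectors $\eta_v\in V^*$, where $\eta_{v_0}=0$. It has $r(b-1)$ equations and as many scalar unknowns. Its determinant, defined up to sign, is the \emph{tree polynomial} $\Delta_{B,F}(q)$. Laplace expansion gives
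\[
\Delta_{B,F}(q)=\sum\pm\prod_{v\in B\setminus v_0}[F_v\,q],
\]
where the sum is over the partitions of $F$ into sets $F_v\subseteq E_v$ of size $r-1$. Up to a constant factor, it is the pure condition of White and Whiteley \cite{ww} for the images of the $p_e$ in $V/\C q$. For $r=3$ it is a homogeneous form of Martin's tree polynomial \cite{martin}. Projection from an auxiliary point is also the source of the lifting polynomials of \cite{cmm,lm}.

Let $D_B\subset S$ be the ideal generated by the $\Delta_{B,F}(q)$ for all $F$ and all $q\in V$. It is stable under $\GL(V)$, and it is zero if $|E(B)|<(r-1)(b-1)$. For a one-element set $B$ we put $D_B=S$.

\begin{lem}\label{lem:tree}
\begin{enumerate}
\item[(a)] The ideal $D_B$ vanishes on every picture in which the hyperplanes $H_v$, $v\in B$, are not all equal.
\item[(b)] Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $V$. If $F$ is a disjoint union of spanning trees $T_1,\dots,T_{r-1}$ on $B$, and $p_e=\epsilon_i$ for $e\in T_i$, then $\Delta_{B,F}(\epsilon_r)\ne0$.
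\end{enumerate}
\end{lem}

\begin{proof}
(a) By continuity we may assume that $q$ lies on no $H_v$. Write $H_v=\ker h_v$ with $h_v(q)=1$. Then $\eta_v=h_v-h_{v_0}$ is a nonzero solution of \eqref{eq:system}.

(b) The equations from $T_i$ force $\eta_v(\epsilon_i)=0$ for all $v$. So \eqref{eq:system} has only the zero solution.
\end{proof}

\begin{ex}\label{ex:quad}
The complete quadrilateral with lines $123$, $156$, $246$, $345$ has graph $K_4$. Its tree polynomial is
\[
[15q][26q][34q]-[16q][24q][35q].
\]
This is the classical condition for the projections of the six points from $q$ to form a quadrilateral set.
\end{ex}

\section{Matroid varieties from graphs}\label{sec:graphs}

We will show that brackets and tree polynomials generate the ideal of $X_G$. The scheme of all pictures is locally defined by bilinear equations, so we begin with those.

\subsection{Bilinear equations}

\begin{thm}[Conca--De Negri--Gorla]\label{thm:cdg}
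Divide the variables of a polynomial ring over $\C$ into groups, and grade the ring by the degree in each group.
\begin{enumerate}
\item[(a)] Suppose that a multigraded ideal has the same Hilbert series as a squarefree monomial ideal that is Borel-fixed in each group. Then setting any collection of variables equal to zero gives a radical ideal \cite[Propositions 2.4--2.6]{cdg2}.
\item[(b)] Suppose that a matrix has no more rows than columns, and that its $j$th column consists of linear forms in the $j$th group. Then its maximal minors generate a radical ideal \cite[Theorem 3.2]{cdg1}.
\end{enumerate}
\end{thm}

An irreducible subvariety of a product of projective spaces is \emph{multiplicity-free} if every product of general linear subspaces of complementary dimension meets it in at most one point. Such a variety has rational singularities \cite[Theorem 1 and Remark 3]{brion}; see also \cite[Theorem 4.3]{bf}.

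\begin{lem}\label{lem:bilinear}
Let $U,L_1,\dots,L_k$ be finite-dimensional vector spaces, let $b_e(\xi,x_e)$ be a bilinear form on $U\times L_e$, and put
\[
A=\C[U\times L_1\times\dots\times L_k]/\langle b_1,\dots,b_k\rangle.
\]
\begin{enumerate}
\item[(a)] The ring $A$ is reduced.
\item[(b)] The annihilator of $\mathfrak m=U^*A$ is generated by the minors of size $\dim U$ of the matrix with columns $b_e(\cdot,x_e)$.
\item[(c)] Suppose that no $b_e$ is zero, and let $U^\circ=\{\xi\mid b_e(\xi,\cdot)\ne0\text{ for all }e\}$. The closure $Z$ of the part of $\Spec A$ over $U^\circ$ has rational singularities.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Add variables $y_1,\dots,y_k$ at the start of the group of $\xi$, and a variable $z_e$ at the start of the group of $x_e$. The forms $b_e+y_ez_e$ have coprime leading terms for a suitable term order, so they are a regular sequence. The squarefree ideal
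\[
\Big\langle\, y_j\prod_{e\in F}z_e\ \Big|\ F\subseteq\{1,\dots,k\},\ 1\le j\le|F|\,\Big\rangle
\]
is Borel-fixed. Sort its standard monomials in $y,z$ by the set $F$ of indices $e$ for which $z_e$ occurs. Their generating function is
\[
\sum_F(1-t_0)^{|F|-k}\prod_{e\in F}\frac{t_e}{1-t_e}=(1-t_0)^{-k}\prod_{e=1}^k\frac{1-t_0t_e}{1-t_e}.
\]
So this ideal has the same Hilbert series as $\langle b_e+y_ez_e\rangle$. Now set $y=z=0$ and apply Theorem \ref{thm:cdg}(a).

(b) The minors annihilate $\mathfrak m$ by Cramer's rule. The annihilator is graded by the degree in $\xi$, and it meets $\mathfrak m$ trivially because $A$ is reduced. So it consists of polynomials in the $x_e$ alone. These vanish whenever the equations $b_e=0$ have a solution $\xi\ne0$, that is, on the zero set of the minors. The ideal of minors is radical by Theorem \ref{thm:cdg}(b). (It is zero if $k<\dim U$, and it is the unit ideal if $U=0$.)

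(c) Let $\overline Z$ be the closure of $Z$ in $\PP(U\oplus\C)\times\prod_e\PP(L_e\oplus\C)$. Over $U^\circ$ it is a bundle whose fibre is the product of the hyperplanes $b_e(\xi,\cdot)=0$. A general product $\Lambda_0\times\prod_e\Lambda_e$ of complementary dimension meets $\overline Z$ in a finite set lying over $U^\circ$. A linear space of positive dimension meets every hyperplane. So the values of $\xi$ that occur in this set are exactly those in $\Lambda_0\cap U^\circ$ with $b_e(\xi,\Lambda_e)=0$ whenever $\Lambda_e$ is a point. They form a finite open subset of a linear space, so there is at most one. The fibre over it is a finite product of linear spaces, hence a point. Thus $\overline Z$ is multiplicity-free.
\end{proof}

\subsection{The scheme of pictures}

The projective space $\check\PP$ of hyperplanes in $V$ carries the tautological sequence $0\to\OO(-1)\to V^*\otimes\OO\to Q\to0$, where the fibre of $Q$ at $H$ is $H^*$. On $Y=\check\PP^{\HH}$ we write its pullback from the factor $v$ as
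\begin{equation}\label{eq:taut}
0\to\LL_v\to V^*\otimes\OO_Y\to Q_v\to0 .
\end{equation}
Let $W_G\subset Y\times V^E$ be the scheme of pictures. It is defined by the equations $h_v(p_e)=0$ for $e\in E_v$, where $h_v$ is a local generator of $\LL_v$. Let $Z_G\subset W_G$ be the closure of the set of proper pictures. Both schemes are affine over $Y$, so we may regard their structure sheaves as $\OO_Y$-modules. These are graded by the degree in each $p_e$.

\begin{lem}\label{lem:local}
The scheme $W_G$ is reduced, and $Z_G$ has rational singularities.
\end{lem}

\begin{proof}
The open sets $Y^q=\{q\notin H_v\text{ for all }v\}$, for $q\ne0$, cover $Y$. Write $V=V'\oplus\C q$ and $p_e=x_e+y_eq$. On $Y^q$, normalize $h_v(q)=1$ and put $\xi_v=h_v|_{V'}$. The equations become $y_e=-\xi_v(x_e)$ for $e\in E_v$. After eliminating these $y_e$, we are left with one equation
\[
(\xi_u-\xi_v)(x_e)=0
\]
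for each edge $e=uv$. Let $U$ be the space of tuples $(\xi_v)$ modulo constant tuples. Over $Y^q$, the schemes $W_G$ and $Z_G$ are therefore the products of an affine space with the schemes $\Spec A$ and $Z$ of Lemma \ref{lem:bilinear}.
\end{proof}

By a \emph{partition} of $G$ we mean a partition of $\HH$ whose blocks induce connected subgraphs. We write $\sigma\le\pi$ if $\sigma$ refines $\pi$. The \emph{type} of a point of $Y$ is the partition into connected components defined by the edges $uv$ with $H_u=H_v$.

Let $Y_\pi\subset Y$ be the diagonal on which $H_v$ is constant on each block of $\pi$. It consists of the points of type at least $\pi$, and the points of type $\pi$ are open and dense in it. Let $Z_\pi\subset W_G$ be the closure of the set of pictures of type $\pi$. Then $W_G=\bigcup_\pi Z_\pi$ and
\[
Z_\pi=Z_{G/\pi}.
\]
Here $G/\pi$ is obtained by identifying the vertices in each block, so that an edge inside a block becomes an element with one end. Define
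\[
D_\pi=\prod_{B\in\pi}D_B\subseteq S,\qquad \DD_\pi=D_\pi\OO_{Z_\pi}.
\]

\begin{lem}\label{lem:split}
There is a vector space decomposition $S=D_\pi\oplus D'$ such that $\OO_{Z_\pi}$ is the direct sum of $\DD_\pi$ and the $\OO_Y$-submodule generated by $D'$.
\end{lem}

\begin{proof}
For a block $B$, the generators of $D_B$ lie in $S_B=\C[V^{E(B)}]$, where they generate a $\GL(V)$-stable ideal. Cauchy's formula gives
\[
S_B=\bigoplus_\mu\Sch_\mu V^*\otimes\Sch_\mu\C^{E(B)},
\]
where $\Sch_\mu$ denotes a Schur functor. So this ideal is $\bigoplus_\mu\Sch_\mu V^*\otimes K_\mu$ for some subspaces $K_\mu$. Choosing a complement to each $K_\mu$ splits $S_B$ into two summands. On $Y_\pi$ the bundles $Q_v$ with $v\in B$ are one bundle $Q_B$, and the two summands generate complementary $\OO_{Y_\pi}$-submodules of
\[
\Sym(Q_B\otimes\C^{E(B)})=\bigoplus_\mu\Sch_\mu Q_B\otimes\Sch_\mu\C^{E(B)}.
\]

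On $Z_\pi$ the vectors $p_e$ with $e\in E(B)$ vary freely in the hyperplane of $B$. Hence $\OO_{Z_\pi}$ is the tensor product over $\OO_{Y_\pi}$ of these symmetric algebras and $\OO_{Z_{G_0}}$, where $G_0$ is $G/\pi$ with the sets $E(B)$ deleted. Take the tensor product of the decompositions. The product of the first summands gives $D_\pi$, and we let $D'$ be the sum of the other terms.
\end{proof}

List the partitions as $\pi_0,\dots,\pi_N$, with each one preceded by all its proper refinements. Let $\II_i\subseteq\OO_{W_G}$ be the ideal sheaf of $Z_{\pi_0}\cup\dots\cup Z_{\pi_{i-1}}$. Then $\II_0=\OO_{W_G}$, the sheaf $\II_1$ is the ideal of $Z_G$, and $\II_{N+1}=0$ by Lemma \ref{lem:local}.

\begin{lem}\label{lem:filter}
The elements of $D_{\pi_i}$ are sections of $\II_i$, and restriction to $Z_{\pi_i}$ gives an isomorphism $\II_i/\II_{i+1}\cong\DD_{\pi_i}$.
\end{lem}

\begin{proof}
Put $\pi=\pi_i$. By Lemma \ref{lem:tree}(a), $D_\pi$ vanishes on all pictures that do not lie over $Y_\pi$. These include the pictures of type $\pi_j$ for $j<i$, which proves the first claim. Restriction therefore identifies $\II_i/\II_{i+1}$ with an ideal of $\OO_{Z_\pi}$ that contains $\DD_\pi$.

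The variety $Z_\pi$ is irreducible and dominates $Y_\pi$, so $\OO_{Z_\pi}$ is torsion-free over $\OO_{Y_\pi}$. By Lemma \ref{lem:split}, so is $\OO_{Z_\pi}/\DD_\pi$. It thus suffices to prove the reverse containment over some open subset of $Y$ that meets $Y_\pi$. We use the set $Y'$ of points of $Y^q$ of type at most $\pi$.

For a block $B$, let $A_B$ and $\mathfrak m_B$ be the ring and ideal of Lemma \ref{lem:bilinear} for the graph with vertices $B$ and elements $E(B)$, in the coordinates of Lemma \ref{lem:local}. For $|B|\ge2$, the minors in Lemma \ref{lem:bilinear}(b) are nonzero constant multiples of the $\Delta_{B,F}(q)$. Over $Y'$ an edge between different blocks has distinct hyperplanes at its ends. So $W_G|_{Y'}$ is a vector bundle over an open subset of the product of the picture schemes of the blocks. In particular it is flat over $\Spec\bigotimes_BA_B$.

A local section of $\II_i$ over $Y'$ vanishes on all pictures of type less than $\pi$, hence everywhere away from $Y_\pi$. Since $W_G$ is reduced, it annihilates $\sum_B\mathfrak m_B$. The annihilator of this ideal in $\bigotimes_BA_B$ is $\bigotimes_B\ann(\mathfrak m_B)$, and annihilators commute with flat base change. By Lemma \ref{lem:bilinear}(b), the section lies in $D_\pi\OO_{W_G}$.
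\end{proof}

Call a sheaf \emph{acyclic} if it has no cohomology in positive degrees. Call a closed subscheme $T\subseteq Y\times V^E$ \emph{good} if $\OO_T$ is acyclic and $S\to H^0(\OO_T)$ is surjective.

Given an edge $e=uv$ of $G$, let $G_u$ be the graph in which $e$ keeps only the end $u$, and define $G_v$ likewise. The ideal sheaf of $W_G$ in $W_{G_u}$ is the image of the map
\[
s:\LL_v\otimes\OO_{W_{G_u}}\to\OO_{W_{G_u}},\qquad h\mapsto h(p_e).
\]

\begin{prop}\label{prop:vanish}
Let $G$ be any graph.
\begin{enumerate}
\item[(a)] The schemes $W_G$ and $Z_G$ are good.
\item[(b)] For an edge $e=uv$, every function on $W_{G_u}$ that vanishes on $W_G$ is the image under $s$ of a global section.
\item[(c)] Every function on $W_G$ that vanishes on $Z_G$ is the image of an element of $\sum_{|B|\ge2}D_B$.
\item[(d)] If $G$ has no edges, the kernel of $S\to H^0(\OO_{W_G})$ is $C_G$.
\end{enumerate}
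\end{prop}

\begin{proof}
We use induction on the number $k$ of edges, with no restriction on the number of other elements.

If $k=0$, then $W_G=Z_G$. Its structure sheaf is the tensor product of the algebras $\Sym(Q_v\otimes\C^{E_v})$ and a polynomial ring. By the Borel--Weil--Bott theorem \cite[Chapter 4]{weyman}, if $\mu$ has fewer than $r$ parts, then $\Sch_\mu Q$ is acyclic with space of sections $\Sch_\mu V^*$. Otherwise $\Sch_\mu Q=0$. The Cauchy summands of $\C[V^{E_v}]$ for which $\mu$ has $r$ parts make up the ideal generated by the brackets. The K\"unneth formula now gives (a) and (d), and there is nothing to prove in (b) and (c).

Let $k>0$. We first draw two conclusions from the induction hypothesis.

\smallskip
\noindent{\bf Twisting}: If $G'$ has fewer than $k$ edges and $v$ is a vertex of $G'$, then $\LL_v\otimes\OO_{Z_{G'}}$ is acyclic. To see this, add to $G'$ a new element whose only end is $v$. The variety $Z$ of the new graph is good by induction. The part of $\OO_Z$ of degree one in the new vector is $Q_v\otimes\OO_{Z_{G'}}$. So this sheaf is acyclic, and $V^*\otimes H^0(\OO_{Z_{G'}})$ maps onto its sections. The claim follows from the long exact sequence of \eqref{eq:taut} on $Z_{G'}$.

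\smallskip
\noindent{\bf The graded pieces}: Suppose that $\pi$ is a partition of a graph $G'$, and that $G'/\pi$ has fewer than $k$ edges. Then $\DD_\pi$ and $\LL_v\otimes\DD_\pi$ are acyclic, and $D_\pi$ maps onto $H^0(\DD_\pi)$. Indeed, the corresponding statements hold for $\OO_{Z_{G'/\pi}}$ and $S$, and they pass to the direct summands in Lemma \ref{lem:split}.

\smallskip
\noindent{\bf The scheme $W_G$}: Let $e=uv$ be an edge, and let $\pi$ be a partition of $G_u$. The map $s$ vanishes identically on $Z_\pi$ exactly when $u$ and $v$ lie in the same block. Since $W_{G_u}$ is reduced, $\ker s$ is $\LL_v$ tensored with the ideal of the union of those $Z_\pi$ for which $\pi$ separates $u$ from $v$. This set of partitions is closed under refinement, so we may list it first. Then $\ker s=\LL_v\otimes\II_i$ for some $i$, where the filtration is that of $G_u$.

By Lemma \ref{lem:filter}, both the kernel and the image of $s$ have finite filtrations with quotients $\LL_v\otimes\DD_\pi$. As $G_u$ has $k-1$ edges, both are acyclic. Acyclicity of the kernel gives (b). Acyclicity of the image shows that $W_G$ is good, because $W_{G_u}$ is.

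\smallskip
\noindent{\bf The variety $Z_G$}: Now use the filtration of $G$. For $i\ge1$ the graph $G/\pi_i$ has fewer than $k$ edges. Hence $\II_1$ is acyclic, and $Z_G$ is good. Moreover, for $i\ge1$ every section of $\II_i$ agrees with an element of $D_{\pi_i}$ modulo a section of $\II_{i+1}$. Each of these ideals $D_{\pi_i}$ lies in some $D_B$ with $|B|\ge2$, which proves (c).
\end{proof}

\subsection{The ideal of a tame matroid}

\begin{thm}\label{thm:graph}
For every graph $G$, the ideal $C_G$ is radical, the variety $X_G$ has rational singularities, and
\[
I(X_G)=C_G+\sum_{|B|\ge2}D_B.
\]
\end{thm}

\begin{proof}
Let $K_G$ be the kernel of $S\to H^0(\OO_{W_G})$. By Lemma \ref{lem:local}, it is the ideal of polynomials that vanish on all pictures. So it is radical and contains $C_G$. We claim that $K_G=C_G$.

Let $f\in K_G$ have degree $a_e$ in each $p_e$. Form a graph $\widetilde G$ by replacing each $e$ with $a_e$ copies having the same ends. Linear combinations of the copies of $p_e$ lie in the hyperplanes at the ends of $e$. Hence the full polarization of $f$ lies in $K_{\widetilde G}$. Setting the copies equal maps $C_{\widetilde G}$ into $C_G$, and it returns a nonzero multiple of $f$. So it is enough to prove the claim for multilinear $f$, for all graphs.

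We do this by induction on the number of edges, starting from Proposition \ref{prop:vanish}(d). Let $e=uv$ be an edge. By Proposition \ref{prop:vanish}(b), the restriction of $f$ to $W_{G_u}$ is $\tau(p_e)$ for some section $\tau$ of $\LL_v\otimes\OO_{W_{G_u}}$. We may take $\tau$ of degree zero in $p_e$ and of degree one in the other vectors. Then $\tau$ is a section over $W_{G\setminus e}$, where $G\setminus e$ is obtained by deleting $e$. Since $\LL_v\subset V^*\otimes\OO_Y$ and $W_{G\setminus e}$ is good, the function $\tau(p_e)$ on $W_{G\setminus e}\times V$ is given by a multilinear polynomial $g\in S$. At every point $\tau$ is a multiple of $h_v$, so $g\in K_{G_v}$. By construction $f-g\in K_{G_u}$. Induction gives
\[
f\in C_{G_u}+C_{G_v}\subseteq C_G,
\]
and the claim follows.

Proposition \ref{prop:vanish}(c) now shows that $I(X_G)\subseteq C_G+\sum D_B$. The reverse containment follows from Lemma \ref{lem:tree}(a), since the pictures with all hyperplanes distinct are dense in $Z_G$.

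Finally, let $\rho:Z_G\to X_G$ be the projection. Since $X_G$ is affine and $Z_G$ is good, $\OO_{X_G}\to \mathbf R\rho_*\OO_{Z_G}$ is an isomorphism. Kov\'acs \cite[Theorem 1]{kovacs} proved that if this map has a left inverse and the source of $\rho$ has rational singularities, then so does the target. His theorem applies by Lemma \ref{lem:local}.
\end{proof}

\begin{thm}\label{thm:tame}
Let $M$ be a tame matroid of rank $r$ on $n$ elements.
\begin{enumerate}
\item[(a)] The ideal $N_M$ is radical, and $N_M:J_M^\infty=I_M$.
\item[(b)] The ideal $I_M$ is prime. It is generated by $N_M$ and the coefficients, with respect to $t_1,\dots,t_n$, of the polynomials
\[
\Delta_{B,F}(t_1p_1+\dots+t_np_n).
\]
These coefficients are bracket polynomials of degree $|B|-1\le n/(r-1)$.
\item[(c)] The ring $R/I_M$ has rational singularities. In particular it is normal and Cohen--Macaulay.
\end{enumerate}
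\end{thm}

\begin{proof}
Let $G$ be the graph of $M$. By Lemma \ref{lem:graph}, $N_M=C_G\cap R$ and $I_M=I(X_G)\cap R$. So $N_M$ is radical and $I_M$ is prime. A saturation of a radical ideal is radical, which gives (a).

Fix $B$ and $F$, and put $d=|B|-1$. The rule $q^d\mapsto\Delta_{B,F}(q)$ defines an equivariant surjection from $S\otimes\Sym^dV$ onto the ideal generated by the $\Delta_{B,F}(q)$. By the First Fundamental Theorem for $n$ vectors and one covector, the $R$-module $(S\otimes\Sym^dV)^{\SL(V)}$ is generated by the products $p_{i_1}\cdots p_{i_d}$. Up to nonzero scalars, their images are the stated coefficients. So (b) follows by taking invariants in Theorem \ref{thm:graph}. The degree bound holds because $(r-1)d=|F|\le n$.

The ring $R/I_M$ is the ring of invariants of $\C[X_G]$. Rational singularities pass to invariants of reductive groups \cite{boutot}, which gives (c).
\end{proof}

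\subsection{Matroids without nontrivial equations}

\begin{prop}\label{prop:criterion}
For a tame matroid $M$ the following are equivalent.
\begin{enumerate}
\item[(i)] $I_M=N_M$.
\item[(ii)] The zero set of $N_M$ in $\Gr(r,n)$ is $\V_M$.
\item[(iii)] Every set $B$ of at least two dependent hyperplanes that fails to cover the ground set has $|E(B)|<(r-1)(|B|-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (i) implies (ii). Suppose that (iii) fails. Choose a minimal violating set $B$, an element $z$ that it does not cover, and $F\subseteq E(B)$ of size $(r-1)(|B|-1)$. By minimality, each nonempty $B'\subseteq B$ spans at most $(r-1)(|B'|-1)$ edges of $F$. By the theorem of Nash-Williams \cite{nw}, these inequalities imply that $F$ is a disjoint union of spanning trees $T_1,\dots,T_{r-1}$.

Put $p_e=\epsilon_i$ for $e\in T_i$, put $p_z=\epsilon_r$, and let all other vectors be zero. A nonzero bracket must contain $z$ and an element $e\in F$. The only dependent hyperplanes through $e$ are in $B$, and they miss $z$. So $N_M$ vanishes at this point of the Grassmannian. But $\Delta_{B,F}(p_z)\in I_M$ does not vanish there, by Lemma \ref{lem:tree}(b). Hence (ii) fails.

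Now assume (iii). A matrix of rank $r$ on which $N_M$ vanishes extends to a picture. If $B$ has a tree polynomial, then $B$ covers the ground set, so the hyperplanes $H_v$ with $v\in B$ cannot all be equal. By Lemma \ref{lem:tree}(a), every generator in Theorem \ref{thm:tame}(b) vanishes on the zero set of $N_M$. Since $N_M$ is radical, (i) follows.
\end{proof}

In the plane we can remove the assumption of tameness.

\begin{thm}\label{thm:plane}
For a simple matroid $M$ of rank three the following are equivalent.
\begin{enumerate}
\item[(i)] $I_M=N_M$.
\item[(ii)] The zero set of $N_M$ in $\Gr(3,n)$ is $\V_M$.
\item[(iii)] No point lies on three lines, and for any $b\ge2$ lines that fail to cover the ground set, at most $2b-3$ points lie on two of them.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:criterion}, we need only show that (ii) fails when three lines $\ell_1,\ell_2,\ell_3$ pass through a point. Choose two further points $a_i^+,a_i^-$ on each $\ell_i$. The bracket polynomial expressing the concurrence of the three lines $\overline{a_i^+a_i^-}$ lies in $I_M$ \cite{ford,stw}. We will place these six points so that the non-bases among them are collinear but the three lines form a triangle. Setting all other vectors equal to zero then gives a zero of $N_M$ outside $\V_M$.

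A non-basis among the six points has one point on each $\ell_i$, so it corresponds to a vertex of the cube $\{\pm\}^3$. Two such vertices are never adjacent, since otherwise some $\ell_i$ would contain four of the six points. Two nonadjacent vertices of opposite parity are antipodal, and every other vertex is adjacent to one of them. So the non-bases either form an antipodal pair or all have the same parity.

In the first case, cut the sides of a triangle with two general lines. In the second case, relabel so that each non-basis has an odd number of minus signs, and take
\[
a_1^\pm=(0,1,\pm1),\qquad a_2^\pm=(\pm1,0,1),\qquad a_3^\pm=(1,\pm1,0).
\]
The triples with an odd number of minus signs are collinear, and the three lines are the coordinate lines.
\end{proof}

\begin{ex}
Take $b\ge4$ general lines, indexed by the vertices of a wheel graph, and mark the $2b-2$ intersection points given by its edges. A proper subset of $b'\ge2$ vertices spans at most $2b'-3$ edges, so this matroid has $I_M=N_M$. Now add one general point of the plane, so that $n=2b-1$. Then $I_M/N_M$ is nonzero and is generated in degree $b-1=\lfloor n/2\rfloor$. So the bound in Theorem \ref{thm:tame}(b) is attained. The case $b=4$ comes from Example \ref{ex:quad}.
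\end{ex}

\section{Degree bounds}\label{sec:degree}

We turn to arbitrary matroids with $3\le r\le n-3$. The isomorphism $\Gr(r,n)\cong\Gr(n-r,n)$ matches brackets up to sign and replaces $M$ by its dual. So we may assume that $r\le n/2$, and then $rn\le2r(n-r)$.

\subsection{Upper bounds}

\begin{lem}\label{lem:invariants}
If a homogeneous $\SL(V)$-stable ideal $\mathfrak a\subset S$ is generated in degree at most $d$, then so is the ideal $\mathfrak a\cap R$ of $R$.
\end{lem}

\begin{proof}
The ideal $\mathfrak a$ is an equivariant graded quotient of a direct sum of modules $S\otimes(V^*)^{\otimes k}$ with $k\le d$. The invariants of such a module are the invariants of $n+k$ vectors that are multilinear in the last $k$. They are generated over $R$ by products of brackets in which each bracket contains one of the last $k$ vectors. Such a product has at most $k$ factors.
\end{proof}

\begin{thm}\label{thm:upper}
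The ideals $I_M$ and $N_M:J_M^\infty$ are generated in degree at most $2^{2^{O(r(n-r))}}$. The variety $\V_M$ is cut out as a set in degree at most $r^{rn}$.
\end{thm}

\begin{proof}
Dub\'e \cite{dube} proved that an ideal generated in degree at most $d$ in $\nu$ variables has, for every term order, a Gr\"obner basis of degree at most $2(d^2/2+d)^{2^{\nu-1}}$. A saturation $\mathfrak a:h^\infty$ in $S$ is obtained by eliminating one variable $t$ from $\mathfrak a+\langle1-th\rangle$. So if $h$ and the generators of $\mathfrak a$ have degree $r^{O(rn)}$, then $\mathfrak a:h^\infty$ is generated in degree $2^{2^{O(rn)}}$. This applies to $N_MS:J_M^\infty$, since the generator of $J_M$ has degree at most $r2^n$ in $S$. The invariants of this ideal form $N_M:J_M^\infty$, and Lemma \ref{lem:invariants} gives the bound for the saturation.

The components $X_i$ of $X_M$ are among the components of the zero set of $N_MS$. By B\'ezout's inequality \cite{heintz}, their degrees sum to at most $\delta=r^{rn}$. The polynomials of degree at most $\deg X_i$ in $I(X_i)$ cut out $X_i$ as a set, and their differentials cut out its tangent space at a general point. (They may be taken to be the equations of cones over linear projections, as in \cite{mumford}.) So we can choose $f_{i1},\dots,f_{ic_i}$ among them, where $c_i=\operatorname{codim}X_i$, with a maximal Jacobian minor $j_i$ that is not identically zero on $X_i$. We can also choose $g_i$ of degree at most $\delta-\deg X_i$ that vanishes on all components except $X_i$, and not on $X_i$.

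Let $\mathfrak a$ be generated by the elements of $I(X_M)$ of degree at most $\delta$. Its zero set is $X_M$, so Lemma \ref{lem:invariants} gives the set-theoretic bound. Put $h=\sum_ig_ij_i$. It has degree at most $(rn+1)\delta$ and restricts to $g_ij_i\ne0$ on $X_i$. Near a point of $X_i$ where $h\ne0$, the elements $g_if_{i1},\dots,g_if_{ic_i}$ of $\mathfrak a$ define a smooth scheme that contains $X_i$ and has the same dimension. Hence $\mathfrak a$ is radical after inverting $h$, and $I(X_M)=\mathfrak a:h^\infty$. The bound for $I_M$ follows as before.
\end{proof}

\subsection{Lower bounds}

The source of high degrees is the following result.

\begin{thm}[Mayr--Meyer \cite{mm}, Bayer--Stillman \cite{bs}, Koh \cite{koh}]\label{thm:mm}
For every $k$ there are $O(k)$ homogeneous polynomials in $O(k)$ variables, each a difference of two monomials of bounded degree, whose syzygies are not generated by syzygies with entries of degree at most $2^{2^k}$.
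\end{thm}

Mn\"ev's theorem describes only the open stratum, while the high degrees must be found on its boundary. The next lemma lets us read them off from a slice of the closure.

\begin{lem}\label{lem:retract}
Let $X\subseteq\C^m$ be a variety, with coordinates $w_1,\dots,w_m$, and let $\iota:\C^m\to V^n$ be an affine-linear map with $\iota(X)\subseteq X_M$. Suppose that $\alpha_1,\dots,\alpha_m,\beta\in R$ are homogeneous of the same degree and satisfy the following conditions:
\begin{enumerate}
\item[(i)] $\iota^*\alpha_j=w_j$ and $\iota^*\beta=1$;
\item[(ii)] $\beta$ has no zero on $\Gamma_M$, and $(\alpha_1/\beta,\dots,\alpha_m/\beta)$ maps $\Gamma_M$ into $X$.
\end{enumerate}
If $I_M$ is generated in degree at most $d$, then $I(X)$ is generated in degree at most $rd$. The same holds for generation up to radical.
\end{lem}

\begin{proof}
We have $\iota^*I_M\subseteq I(X)$. Conversely, if $f\in I(X)$, then $\beta^{\deg f}f(\alpha/\beta)$ lies in $I_M$ and pulls back to $f$. So $\iota^*I_M=I(X)$, and $\iota^*$ multiplies degrees by at most $r$.
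\end{proof}

When such data exist, we say that $M$ \emph{encodes} $X$. A \emph{program} of length $\ell$ is a list of $\ell$ polynomials, beginning with the input variables, in which each later entry is $1$ or the sum, difference, or product of two earlier entries. It computes any map whose coordinates form a sublist. The construction below uses von Staudt's sums and products, arranged so that each column of the matrix carries many values at once.

\begin{prop}\label{prop:encode}
Let $X\subseteq\C^m$ be the closure of the image of a map $\phi$ computed by a program of length $\ell\le st$. Then $X$ is encoded by a matroid $M$ of rank $2s+1$ on $2s+16t+5$ elements such that $\Gamma_M$ is smooth and irreducible and $N_M:J_M^\infty=I_M$.
\end{prop}

\begin{proof}
We define a locally closed subscheme $\Sigma$ of the Grassmannian by requiring $O(st)$ brackets to be zero or nonzero. The first bracket is required to be nonzero. We may then use matrices $(\mathrm{Id}\mid A)$, and the minors of $A$ are brackets up to sign. Label the rows $0;1,\dots,s;1',\dots,s'$. Label the columns of $A$ as $P_c^1,\dots,P_c^4$ for $0\le c\le4t$.

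\smallskip
\noindent{\bf The frame}: Require the following entries to be nonzero: all entries of $P_0^4$, the last entry of each $P^3_c$, and the first entry of every other column. These entries form a spanning tree on the rows and columns of $A$. So a unique element of the torus $(\C^*)^n/\C^*$ makes them all equal to $1$, and $\Sigma$ will be the product of this torus with its normalized slice.

In the slice, we can force an entry to be $0$ with a $1\times1$ minor. We can force it to be $1$ with a $2\times2$ minor that uses $P_0^4$ and the normalized entry of its own column. In this way we impose
\[
P^1_c=(1;z^1_c;\mathbf 0),\quad P^2_c=(1;\mathbf 0;-z^2_c),\quad P^3_c=(0;z^3_c;\mathbf 1),\quad P^4_c=(1;z^4_c;\mathbf 1),
\]
with $z^1_c,\dots,z^4_c\in\C^s$ and $z_0^1=z_0^3=z_0^4=\mathbf 1$. Up to sign, the minors on the rows $0,i,j'$ and on the rows $0,i$ include
\[
z^1_{ic}-z^2_{jc'}z^3_{ic''},\qquad z^1_{ic}+z^3_{ic'}-z^4_{ic''},\qquad z^1_{ic}-z^4_{ic}.
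\]
For all $i$ and $c$, impose $z^1_{ic}=z^2_{ic}z^3_{i0}$, $z^1_{ic}=z^2_{i0}z^3_{ic}$, and $z^1_{ic}=z^4_{ic}$. The four arrays are now equal to a single array $(z_{ic})$ with $z_{i0}=1$. Each equation
\begin{equation}\label{eq:gates}
z_{ic}=z_{jc'},\qquad z_{ic}=z_{ic'}z_{ic''},\qquad z_{ic}+z_{ic'}=z_{ic''}
\end{equation}
is then the vanishing of one more bracket.

\smallskip
\noindent{\bf The program}: Give each step of the program three cells $(i,c)$ in a common row, with $1\le c\le3t$. The third cell holds the value of the step, and it is left free if the step is an input variable. For an arithmetic step, use \eqref{eq:gates} to copy the two operands into the first two cells and to compute the third. Copy the $m\le st$ coordinates of $\phi$ into distinct \emph{output cells} with $c>3t$. Set every remaining cell equal to $1$ by copying $z_{10}$.

Every cell other than an input is determined by exactly one equation, in terms of earlier cells. So the slice is isomorphic as a scheme to the affine space of inputs, and $\Sigma$ is smooth and irreducible.

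Let $M$ be the matroid of a general point of $\Sigma$. The scheme defined by $N_M=0$ and $J_M\ne0$ satisfies all the conditions that define $\Sigma$, and $N_M$ vanishes on $\Sigma$. So this scheme is a dense open subscheme of $\Sigma$. It follows that $\Gamma_M$ is smooth and irreducible and that the saturation is radical.

\smallskip
\noindent{\bf The encoding}: Define $\iota(w)$ by keeping the identity columns, the column $P_0^4$ of ones, and the columns $P^1_c$ with $c>3t$, with $w_1,\dots,w_m$ in the output cells. Set all other columns equal to zero. The variety $X_M$ contains the slice and is closed under scaling columns by arbitrary complex numbers. Hence $\iota(X)\subseteq X_M$.

On $\Sigma$, the normalized value of an output cell $(i,c)$ is the torus-invariant ratio of entries
\[
\frac{(P^1_c)_i\,(P^4_0)_0}{(P^1_c)_0\,(P^4_0)_i}.
\]
Write these ratios in brackets, and put them over the product $\beta$ of their denominators. This gives the $\alpha_j$ and $\beta$ of Lemma \ref{lem:retract}. Note that $\alpha/\beta$ maps all of $\Sigma$ into $X$.
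\end{proof}

\begin{thm}\label{thm:lower}
There is a constant $\gamma>0$ such that the following holds for all sufficiently large $n$ and all $r$ with $3\le r\le n-3$. Some matroid $M$ of rank $r$ on $n$ elements has a smooth irreducible stratum, satisfies $N_M:J_M^\infty=I_M$, and has an ideal $I_M$ that is not generated in degree at most
\[
2^{2^{\gamma r(n-r)}}.
\]
For another such matroid, $\V_M$ is not cut out as a set in degree at most $2^{\gamma r(n-r)}$.
\end{thm}

\begin{proof}
We turn syzygies into equations of a variety with a Rees algebra, a device used in a similar way by McCullough and Peeva \cite{mp}. Let $f_1,\dots,f_\mu$ be the polynomials of Theorem \ref{thm:mm}, and let $X$ be the closure of the image of
\[
(a,\theta)\mapsto(a,\theta f_1(a),\dots,\theta f_\mu(a)).
\]
This map has a program of length $O(k)$. The ideal $I(X)\subset\C[a,y_1,\dots,y_\mu]$ is graded by the degree in $y$. It is zero in degree zero, and its part of degree one is the module of syzygies of the $f_j$. So the $y$-linear parts of any generators of $I(X)$ generate the syzygies. Hence $I(X)$ is not generated in degree at most $2^{2^k}$.

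For the second statement take instead the plane curve $y=a^{2^k}$. It also has a program of length $O(k)$, and every nonzero polynomial that vanishes on it has degree at least $2^k$.

Let $s=\lfloor(r-1)/2\rfloor$ and $t=\lfloor(n-r-4)/16\rfloor$. Since $3\le r\le n/2$ and $n$ is large, Proposition \ref{prop:encode} applies with $k\ge\gamma'r(n-r)$, for an absolute constant $\gamma'>0$. Add a coloop if $r$ is even, and add loops to reach $n$ elements. These operations embed one Grassmannian in another as a linear section defined by non-basis brackets. They do not change the stratum or the graded quotient rings by the three ideals. By Lemma \ref{lem:retract}, the required degrees are at least $2^{2^k}/r$ and $2^k/r$, respectively. Any $\gamma<\gamma'$ now works for large $n$.
\end{proof}

\subsection{Three lines through a point}

In rank three, the matroids of Proposition \ref{prop:encode} have points that lie on many lines. We can avoid this by dualizing and recording each concurrence with Desargues' Theorem, leaving the point of concurrence unmarked. Roy \cite{roy} makes a related use of Desargues figures to study realization spaces of sparse incidence systems.

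\begin{thm}\label{thm:three}
There is a constant $\gamma>0$ such that, for all sufficiently large $n$, some simple matroid of rank three on at most $n$ points has at most three lines through each point and has an ideal $I_M$ that is not generated in degree at most $2^{2^{\gamma n}}$. For another such matroid, $\V_M$ is not cut out as a set in degree at most $2^{\gamma n}$.
\end{thm}

\begin{proof}
By the proof of Theorem \ref{thm:lower}, it suffices to encode the variety $X$ of Proposition \ref{prop:encode} by such a matroid on $O(\ell)$ points. Apply that construction with $s=1$ and $t=\ell$. Regard the columns $\lambda_i$ of the normalized matrix as linear forms. Each has an entry equal to $1$, so it defines a line $L_i\subset\PP^2$ that depends on the inputs. The scheme $\Sigma$ is defined by a list of $O(\ell)$ triples, each required to be dependent or independent.

Choose two vectors $p_i,p_i'$ on each $L_i$. For each listed triple $\{i,j,k\}$ whose lines are distinct for general inputs, add a new group of nine vectors. It consists of two triangles $u_iu_ju_k$ and $u_i'u_j'u_k'$ with $u_i,u_i'\in L_i$, and so on, together with the three intersection points of corresponding sides,
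\[
c_{ij}=(u_i\times u_j)\times(u_i'\times u_j'),\qquad c_{ik},\qquad c_{jk}.
\]
These configurations are parametrized by a vector bundle over the space of inputs. Let $M$ be the matroid of a general one. It has $O(\ell)$ elements, and $X_M$ contains the whole family.

\smallskip
\noindent{\bf The lines of $M$}: Fix general inputs, and count each $p_i$ and each $p_i'$ as a group by itself. The groups move independently, and each point sweeps out a dense subset of one of the lines $L_i$ or of the plane. So the points are distinct, each lies on at most one line of the arrangement, and the $c_{ij}$ lie on none.

A collinear triple that is not contained in one group has a point whose group contains neither of the other two. As that point moves, it stays on the line through the other two, so this line is some $L_i$. Within a group of nine, the only collinear triples are the six sides and possibly the three points $c$. This holds for a general Desargues configuration, where $L_i,L_j,L_k$ are concurrent. It therefore holds in the nonconcurrent case too, which specializes to the concurrent one. So the only possible lines of $M$ through $u_i$ or $u_i'$ are $L_i$ and two sides. Those through $c_{ij}$ are two sides and the axis, and $p_i$ and $p_i'$ lie on at most one line.

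\smallskip
\noindent{\bf The encoding}: In any realization of $M$, put $\lambda_i=p_i\times p_i'$. Two of these forms are proportional exactly when they are so in the general configuration. In each group of nine, the triangles are nondegenerate, $u_i$ and $u_i'$ span the line $\lambda_i=0$, and $c_{ij}$ is the intersection of two distinct sides. By Desargues' Theorem and its converse, $\lambda_i,\lambda_j,\lambda_k$ are dependent exactly when $c_{ij},c_{ik},c_{jk}$ are collinear. This condition depends only on $M$. So $(\lambda_i)$ satisfies all the listed conditions and defines a point of $\Sigma$. Substituting $\lambda_i=p_i\times p_i'$ in the $\alpha_j$ and $\beta$ of Proposition \ref{prop:encode} therefore gives invariants that satisfy condition (ii) of Lemma \ref{lem:retract}.

It remains to define $\iota$. For the identity columns and $P_0^4$, choose constant vectors $p_i,p_i'$ with $p_i\times p_i'=\lambda_i$. For a column $P^1_c=(1,w,0)$ with $c>3t$, take $p_i=(-w,1,0)$ and $p_i'=(0,0,1)$, whose cross product is $(1,w,0)$. Let all other vectors be zero. This map is affine-linear and satisfies condition (i). It sends the image of $\phi$ into our family, so $\iota(X)\subseteq X_M$.
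\end{proof}

\begin{rmk}
The degree of a Grassmann--Cayley expression is at most the number of occurrences of points in it. So with three lines through a point, any description of $\V_M$ by such expressions can require expressions of exponential length, and a generating set for $I_M$ can require doubly exponential length. With two lines through a point, Theorem \ref{thm:tame} generates $I_M$ from determinants of size $O(n)$.
\end{rmk}

\end{document}
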